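# A short proof of the multi-time Fisher–Hartwig asymptotics for unitary Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgade and Falconet proved Fisher–Hartwig asymptotics with singularities in space and time for Brownian motion on $U(N)$. They deduced that powers of its characteristic polynomial converge to the Liouville quantum gravity measure. We give short, complete proofs of both theorems. Under a tilted path measure, the mean eigenvalue density satisfies an exact second-order equation in time. This is Poisson's equation on the cylinder, up to errors controlled by relative entropy and the Szegő inequality. No eigenvector estimate or dynamical local law is needed.

## 1. Introduction

### Statements

Let $(U_t)_{t\in\mathbb R}$ be the stationary solution of $dU=\sqrt2\,U\,dB-U\,dt$. Here $B$ is standard Brownian motion on the skew-Hermitian $N\times N$ matrices, with inner product $N\operatorname{Re}\operatorname{Tr}(X^*Y)$. Let $\theta(t)=(\theta_1(t),\dots,\theta_N(t))$ be the eigenangles of $U_t$.

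On $\mathbb T=\mathbb R/2\pi\mathbb Z$, Fourier coefficients and $L^p$ norms refer to $d\theta/2\pi$. The Poisson semigroup $P_t$ multiplies $\hat f(k)$ by $e^{-|k|t}$. Put $\|f\|_{\rm H}^2=\sum_k|k||\hat f(k)|^2$ and
$$
\xi_t(f)=\sum_{j=1}^N f(\theta_j(t))-N\hat f(0),\qquad
\mathcal C(\xi_s(f),\xi_t(g))=\sum_{k\in\mathbb Z}|k|e^{-|k||t-s|}\hat f(k)\hat g(-k).
$$
The series is Abel-summed if $s=t$, and $\mathcal C$ is extended bilinearly.

Let $\ell(\theta)=\log|1-e^{i\theta}|$, so that $\hat\ell(0)=0$ and $\hat\ell(k)=-1/(2|k|)$ for $k\ne0$. For $z=(t,x)\in\mathbb R\times\mathbb T$, set
$$h(z)=\xi_t(\ell(\cdot-x))=\log|\det(U_t-e^{ix})|,$$
and let $d(z,z')=|t-t'|+\operatorname{dist}_{\mathbb T}(x,x')$. Then
$$
\mathcal C(h(z),\xi_s(f))=-\tfrac12\big(P_{|t-s|}f(x)-\hat f(0)\big),\qquad
\mathcal C(h(z),h(z'))=\tfrac12\log\frac{\max(e^t,e^{t'})}{|e^{t+ix}-e^{t'+ix'}|}. \tag{1}
$$

**Theorem 1.** Fix $\delta\in(0,1]$, $\bar\gamma\ge0$ and $\Lambda\ge1$, and put $\kappa=\delta/(3\bar\gamma+4)$. Let $z_a=(t_a,x_a)$, $1\le a\le n\le\Lambda$, be points at mutual distance at least $d_0=N^{-1+\delta}/\Lambda$, and let $\gamma_a\in[0,\bar\gamma]$. Let $F=\sum_s\xi_s(f_s)$ have at most $\Lambda$ terms, where the $f_s$ are real Lipschitz functions with
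$$\|f_s'\|_1\le\Lambda\log N,\qquad \|f_s'\|_\infty\le\Lambda N^{1-\delta}\log N .$$
Then, as $N\to\infty$, uniformly in these data,
$$
\begin{aligned}
\mathbb E\Big[e^{F}\prod_a|\det(U_{t_a}-e^{ix_a})|^{\gamma_a}\Big]
={}&\big(1+O(N^{-\kappa/3})\big)\prod_aN^{\gamma_a^2/4}\frac{G(1+\gamma_a/2)^2}{G(1+\gamma_a)}\\
&\times\exp\Big(\tfrac12\mathcal C(F,F)+\sum_a\gamma_a\mathcal C(F,h(z_a))+\sum_{a<b}\gamma_a\gamma_b\,\mathcal C(h(z_a),h(z_b))\Big),
\end{aligned}
$$
where $G$ is the Barnes function.

By (1), this contains the main theorem of Bourgade and Falconet [BF, Theorem 1.2]. Their test functions are sums of at most $C\log N$ pieces. Each piece is supported on an arc of some length $L\ge N^{-1+\delta}$ and has derivative at most $C/L$, so our hypotheses hold for large $\Lambda$. On their bounded time window, their separation condition also implies ours.

Let $\mathsf h$ be the centered Gaussian field whose covariance is the second expression in (1). This is the free field on the cylinder used in [BF]. For $0<\gamma<2\sqrt2$, its Liouville measure is
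$$
M_\gamma=\lim_{\varepsilon\to0}\exp\Big(\gamma P_\varepsilon\mathsf h(z)-\tfrac{\gamma^2}2\mathbb E\big[(P_\varepsilon\mathsf h(z))^2\big]\Big)dz, \tag{2}
$$
where $P_\varepsilon$ acts on the angle. It is standard that this limit exists in probability and does not depend on the regularization [Ka, Sh].

**Theorem 2** ([BF, Theorem 1.1]). For $0<\gamma<2\sqrt2$,
$$\frac{|\det(U_t-e^{ix})|^\gamma}{\mathbb E|\det(U_t-e^{ix})|^\gamma}\,dt\,dx\longrightarrow M_\gamma$$
in law, for the weak topology on every $[-T,T]\times\mathbb T$.

### Previous work

At a single time, with fixed singularities, the formula is due to Widom [Wi]; see [DIK] for general symbols. Single-time convergence to chaos is due to Webb [We] and to Nikula, Saksman and Webb [NSW]. Spohn [Sp] identified the Gaussian limit of the dynamics.

To my knowledge, [BF] contains the only previous proof of the multi-time formula. Keles [Ke] adapted that proof, including its multi-time local law, to Hermitian matrices. The recent papers [BDHK, CL] treat non-Hermitian matrices, and [CMNN] treats circular $\beta$-ensembles. Their results concern a single time.

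### What is new

We keep the plan of [BF]: localize the singularities, decouple them, and fix the constants by the Selberg integral. The proofs of the first two steps are replaced.

1. **The loop equation.** In [BF] it rests on dynamical rigidity, two isotropic local laws, a full-rank two-time local law, integration by parts on the path space of $U(N)$, and Helffer–Sjöstrand calculus. We obtain it by differentiating an expectation twice in time (Section 3).
2. **The singularities.** We let them move during the interpolation, which cancels the singular term exactly (Section 4). This removes the compensator functions, the separate single-time loop equation, and the Hua–Pickrell estimates of [BF].
3. **Decoupling.** We factor the block diagonal out of one Fredholm determinant (Section 5). No comparison of spectra is needed.

The proof also allows Lipschitz test functions and unbounded times, and it gives an explicit error exponent. We do not treat the jump singularities sketched in the appendix of [BF], which are not part of either theorem.

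Several ideas come from elsewhere. Lemma 4 is a form of the entropy identity and of Newton's law for Schrödinger bridges [Fö, Za, Lé, Co, GT]; I have not seen it used as a loop equation. Moving the singularities is in the spirit of transport arguments for log-gases [J2, LS]. The algebra in Section 5 is that of the Eynard–Mehta theorem [EM, J3]. Section 7 follows Berestycki's truncation method [Be], as adapted in [LOS, NSW, CFLW]. We include that section because [BF] gives details only for $\gamma<2$. Everything we use from these sources is proved below.

## 2. Inputs and a priori bounds

We use three classical facts about $U(N)$.

**(F1) Weyl's formulas** (see also [Dy]). Let $\Delta(\theta)=\det(e^{ik\theta_j})_{0\le k<N,\,1\le j\le N}$. The process $\theta(t)$ is a reversible Markov process with invariant law $d\mu=\frac{|\Delta|^2}{N!}\prod_j\frac{d\theta_j}{2\pi}$. On smooth class functions, viewed as symmetric functions on $\mathbb T^N$, its generator is
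$$
\mathcal Lu=\frac{\operatorname{div}(|\Delta|^2\nabla u)}{N|\Delta|^2}
=\frac1N\sum_j\Big(\partial_j^2+\sum_{j'\ne j}\cot\frac{\theta_j-\theta_{j'}}2\,\partial_j\Big)u .
$$
Write $\Gamma(u,v)=\frac1N\nabla u\cdot\nabla v$ and $\Gamma(u)=\Gamma(u,u)$. Then
$$
\int u\,\mathcal Lv\,d\mu=-\int\Gamma(u,v)\,d\mu,\qquad 2\Gamma(u,v)=\mathcal L(uv)-u\mathcal Lv-v\mathcal Lu. \tag{3}
$$

**(F2) The Szegő inequality** [J1, Lemma 2.9]. For real Lipschitz $f$, we have $\mathbb Ee^{\xi_t(f)}\le e^{\|f\|_{\rm H}^2/2}$.

**(F3) The Selberg integral** [KS]. Uniformly for $\gamma\in[0,\bar\gamma]$,
$$\mathbb Ee^{\gamma h(z)}=N^{\gamma^2/4}\frac{G(1+\gamma/2)^2}{G(1+\gamma)}\big(1+O(1/N)\big).$$

Throughout, $N$ is large. We write $A\lesssim B$, or $A=\tilde O(B)$, if $|A|\le C(\log N)^CB$. The constant $C$ depends only on $\delta,\bar\gamma,\Lambda$ and on constants implicit in the hypotheses. Sums over times $s$ have a bounded number of terms.

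We have $|k\hat f(k)|\le\|f'\|_1$. Using this for $|k|\le N$, and Parseval's identity for $|k|>N$, gives
$$
\|f\|_{\rm H}^2\le2(1+\log N)\|f'\|_1^2+N^{-1}\|f'\|_1\|f'\|_\infty . \tag{4}
$$

Call a real random variable $X$ **tame** if $\mathbb EX=0$ and $\log\mathbb Ee^{2X}\lesssim1$. Its **tilt** is the probability measure $Q=e^X\mathbb P/\mathbb Ee^X$. Note that $\mathbb Ee^X\ge1$ by Jensen's inequality.

**Lemma 3.** Let $Q$ be the tilt of a tame variable. For every $t$ and every complex Lipschitz $f$,
$$\|\xi_t(f)\|_{L^3(Q)}\lesssim\min\big(\|f\|_{\rm H},\|f'\|_1\big).$$

*Proof.* We may take $f$ real and nonconstant. Let $Z=\xi_t(f)/\|f\|_{\rm H}$. By Cauchy–Schwarz and (F2),
$$K:=\log\mathbb E_Qe^{|Z|}\le\tfrac12\log\big(2e^2\,\mathbb Ee^{2X}\big)\lesssim1.$$
Since $Q(|Z|>K+y)\le e^{-y}$, the first bound follows.

The indicator of an arc $I$ lies between $\min(1,N\operatorname{dist}(\cdot,I^c))$ and $(1-N\operatorname{dist}(\cdot,I))_+$. These two functions have means within $1/N$ of each other, and by (4) their H-norms are $\lesssim1$. Hence $\|\xi_t(1_I)\|_{L^3(Q)}\lesssim1$. Now apply Minkowski's inequality to $\xi_t(f)=\int_0^{2\pi}f'(y)\,\xi_t(1_{[y,2\pi)})\,dy$. ∎

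We use two scales,
$$\eta=N^{-1+2\kappa},\qquad\lambda=N^{-1+3\kappa},\qquad\text{so that}\qquad 1/N\ll\eta\ll\lambda\ll d_0 .$$

## 3. The loop equation

Let $X=\sum_sX_s(\theta(s))$, where the $X_s$ are real smooth class functions. Suppose for now that $\mathbb Ee^X=1$, and let $Q=e^X\mathbb P$. Define the smooth positive functions
$$
l_t(\theta)=\mathbb E\big[e^{\sum_{s<t}X_s(\theta(s))}\,\big|\,\theta(t)=\theta\big],\qquad
r_t(\theta)=\mathbb E\big[e^{\sum_{s>t}X_s(\theta(s))}\,\big|\,\theta(t)=\theta\big].
$$
By the Markov property and reversibility, away from the times $s$ the $Q$-law of $\theta(t)$ is $l_tr_t\,\mu$, and
$$\partial_tl=\mathcal Ll,\qquad\partial_tr=-\mathcal Lr .$$
When $t$ crosses a time $s$, the function $l$ is multiplied by $e^{X_s}$ and $r$ is divided by $e^{X_s}$.

Put $\operatorname{Hess}\Phi(u,v)=N^{-2}\sum_{j,j'}\partial_j\partial_{j'}\Phi\;\partial_ju\,\partial_{j'}v$. In the next lemma, all functions inside $\mathbb E_Q$ are evaluated at $\theta(t)$.

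**Lemma 4.**

(a) Both $\int_{\mathbb R}\mathbb E_Q\Gamma(\log r_t)\,dt$ and $\int_{\mathbb R}\mathbb E_Q\Gamma(\log l_t)\,dt$ are at most $\log\mathbb Ee^{2X}$.

(b) For a smooth class function $\Phi$, the function $u(t)=\mathbb E_Q\Phi$ satisfies, in the sense of distributions,
$$
u''=\mathbb E_Q\mathcal L^2\Phi-4\,\mathbb E_Q\operatorname{Hess}\Phi(\log l_t,\log r_t)-2\sum_s\delta_s\,\mathbb E_Q\Gamma(\Phi,X_s).
$$

*Proof.* (a) Let $\phi(t)=\int l_tr_t\log r_t\,d\mu$. Away from the times $s$,
$$\phi'=\int l\,\big[\mathcal L(r\log r)-(1+\log r)\mathcal Lr\big]d\mu=\int l\,\frac{\Gamma(r)}r\,d\mu=\mathbb E_Q\Gamma(\log r).$$
At time $s$, the function $\phi$ jumps by $-\mathbb E_QX_s$. It vanishes after the last time. Before the first time we have $l=1$ and $\int r\,d\mu=1$, so $\phi\ge0$. Therefore
$$\int_{\mathbb R}\mathbb E_Q\Gamma(\log r_t)\,dt\le\mathbb E_QX\le\log\mathbb E_Qe^X=\log\mathbb Ee^{2X}.$$
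Time reversal gives the bound for $l$.

(b) The function $u=\int\Phi\,lr\,d\mu$ is continuous. Away from the times $s$,
$$u'=\int\Phi\,(r\mathcal Ll-l\mathcal Lr)\,d\mu=\int\Gamma(\Phi,\log r-\log l)\,lr\,d\mu .$$
So $u'$ jumps by $-2\mathbb E_Q\Gamma(\Phi,X_s)$ at time $s$. Between these times,
$$u''=\int\Phi\,\big(r\mathcal L^2l-2\,\mathcal Ll\,\mathcal Lr+l\mathcal L^2r\big)d\mu .$$
The product rule gives
$$2\operatorname{Hess}\Phi(l,r)=\Gamma(l,\Gamma(\Phi,r))+\Gamma(r,\Gamma(\Phi,l))-\Gamma(\Phi,\Gamma(l,r)).$$
Integrate this, apply the first identity in (3), and then expand each $\Gamma$ by the second:
$$
4\int\operatorname{Hess}\Phi(l,r)\,d\mu
=2\int\big[\mathcal L\Phi\;\Gamma(l,r)-\mathcal Ll\;\Gamma(\Phi,r)-\mathcal Lr\;\Gamma(\Phi,l)\big]d\mu
=\int lr\,\mathcal L^2\Phi\,d\mu-u''.
$$
Finally, $\operatorname{Hess}\Phi(l,r)=lr\operatorname{Hess}\Phi(\log l,\log r)$. ∎

We apply this to $p_k=\sum_je^{ik\theta_j}$, $k\ge1$. Symmetrizing the drift term of $\mathcal L$ in $j,j'$ gives the familiar identity
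$$\mathcal Lp_k=-kp_k-\frac kN\sum_{0<k'<k}p_{k'}p_{k-k'}.$$
For $\operatorname{Re}\zeta>0$, let $m(\zeta)=\sum_{k\ge1}p_ke^{-k\zeta}=\sum_j\frac{w_j}{1-w_j}$, where $w_j=e^{i\theta_j-\zeta}$. With primes denoting $\zeta$-derivatives,
$$
\mathcal Lm=\Big(m+\frac{m^2}N\Big)',\qquad
\Gamma(m,m)=-\frac1N\sum_j\frac{w_j^2}{(1-w_j)^4}=\frac{m'''-m'}{6N}.
$$
The last equality uses $w^2/(1-w)^4=\sum_k\frac{k^3-k}6w^k$. Applying $\mathcal L$ once more,
$$
\mathcal L^2m=\Big[\Big(1+\frac{2m}N\Big)^2m'+\frac2N\Gamma(m,m)\Big]'=(m+R)'',\qquad
R=\frac{2m^2}N+\frac{4m^3+m''-m}{3N^2}.
$$
Writing $R(\zeta)=\sum_{k\ge1}R_ke^{-k\zeta}$, we obtain
$$\mathcal L^2p_k=k^2(p_k+R_k). \tag{5}$$
So, to leading order, Lemma 4(b) is Poisson's equation on the cylinder, written in Fourier modes. We now solve it.

**Proposition 5.** Let $X=\sum_s\xi_s(V_s)$ be tame, with real smooth $V_s$, and let $Q$ be its tilt. Let $g$ be real and Lipschitz with $\|g'\|_1\lesssim1$. Then, for every $t$,
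$$
\mathbb E_Q\,\xi_t(P_\eta g)=\frac1N\sum_s\mathbb E_Q\sum_j(\psi_sV_s')(\theta_j(s))+\tilde O\Big(\frac1{N\eta}\Big),
$$
where $\psi_s$ is the real function with $\hat\psi_s(k)=i\operatorname{sgn}(k)\,e^{-|k|(\eta+|t-s|)}\hat g(k)$.

No bound on the derivatives of $V_s$ is assumed.

*Proof.* Apply Lemma 4 to $X-\log\mathbb Ee^X$, for which the bound in part (a) is $\lesssim1$. By part (b) and (5), the function $u_k(t)=\mathbb E_Qp_k(\theta(t))$ satisfies
$$
k^2u_k-u_k''=\frac{2ik}N\sum_s\delta_s\,\mathbb E_Q\sum_je^{ik\theta_j}V_s'(\theta_j)
+4\,\mathbb E_Q\operatorname{Hess}p_k(\log l,\log r)-k^2\,\mathbb E_QR_k. \tag{6}
$$
We have
$$|\operatorname{Hess}p_k(\log l,\log r)|\le\frac{k^2}{2N}\big(\Gamma(\log l)+\Gamma(\log r)\big).$$
By Lemma 4(a), the second term on the right of (6) therefore has $L^1(dt)$ norm $\lesssim k^2/N$. For fixed $N$, the third term is bounded by a polynomial in $k$, uniformly in time.

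The function $u_k$ is bounded, and $k^2u=u''$ has no nonzero bounded solution. Hence $u_k$ is the convolution of the right side of (6) with $e^{-k|t|}/(2k)$. Insert this into
$$\mathbb E_Q\,\xi_t(P_\eta g)=2\operatorname{Re}\sum_{k\ge1}\hat g(k)e^{-k\eta}u_k(t).$$
The first term of (6) gives exactly the stated main term. The second contributes
$$\lesssim\frac1N\sum_{k\ge1}|k\hat g(k)|e^{-k\eta}\lesssim\frac1{N\eta}.$$
For the third, write $ik\hat g(k)=\int g'(x)e^{-ikx}\frac{dx}{2\pi}$ and sum over $k$. Its contribution is at most
$$
\|g'\|_1\int_{\mathbb R}\sup_x\mathbb E_Q\big|R(\eta+|t-s|+ix)\big|\,ds, \tag{7}
$$
where $R$ is evaluated at $\theta(s)$.

Let $y=\operatorname{Re}\zeta$. Then $m(\zeta)$ is the centered linear statistic of a function with H-norm $(\sum_{k\ge1} ke^{-2ky})^{1/2}=1/(2\sinh y)$. By Lemma 3,
$$\|m(\zeta)\|_{L^3(Q)}\lesssim1/\sinh y\le\min(y^{-1},6y^{-3}).$$
Cauchy's formula on a circle of radius $y/2$ then gives $\|m''(\zeta)\|_{L^3(Q)}\lesssim y^{-3}$. Thus $\mathbb E_Q|R(\zeta)|\lesssim N^{-1}y^{-2}+N^{-2}y^{-3}$, and (7) is $\lesssim1/(N\eta)$. ∎

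## 4. Removing the regular part

Fix a smooth even $\chi$ with $1_{[-1/2,1/2]}\le\chi\le1_{[-1,1]}$. For $0\le\rho\le1/N$ and $|\theta|\le\pi$, set
$$q_\rho(\theta)=-\int_\rho^\lambda\chi(\theta/u)\,\frac{du}u,\qquad q=q_0,\qquad \ell^{\rm reg}=\ell-q .$$
Each $q_\rho$ is nonpositive and supported in $[-\lambda,\lambda]$, and $q_\rho$ decreases to $q$ as $\rho\downarrow0$. We have $\|q\|_1\le\lambda$ and $\|q_\rho-q\|_1\le\rho$. For $\rho>0$ the function $q_\rho$ is smooth, and
$$\theta q_\rho'(\theta)=\chi(\theta/\lambda)-\chi(\theta/\rho). \tag{8}$$
Likewise $\theta q'(\theta)=\chi(\theta/\lambda)$. Since $\ell'=\frac12\cot\frac\theta2$, the even function $\ell^{\rm reg}$ is Lipschitz, with $|(\ell^{\rm reg})'(\theta)|\le C/(\lambda+|\theta|)$. In particular $|k\hat q(k)|\lesssim1$.

For $y\in\mathbb T^n$, put
$$S_\rho(y)=\sum_a\gamma_a\,\xi_{t_a}(q_\rho(\cdot-y_a)),\qquad S=S_0 .$$
Uniformly in $\rho$ and $y$,
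$$S_\rho(y)+\sum_s\xi_s(g_s)\ \text{ is tame whenever the } g_s \text{ are real and Lipschitz with }\|g_s\|_{\rm H}\lesssim1. \tag{9}$$
Indeed, $q_\rho\le q_{1/N}$ and their means differ by at most $1/N$, so $S_\rho\le S_{1/N}+n\bar\gamma$. Also $\|q_{1/N}\|_{\rm H}\lesssim1$ by (4) and (8). Hölder's inequality and (F2) now give (9).

**Proposition 6.** Let $Y=\sum_s\xi_s(g_s)$, with real Lipschitz $g_s$ such that $\|g_s'\|_1\lesssim1$ and $\|g_s'\|_\infty\lesssim1/\lambda$. For every $x\in\mathbb T^n$ there is $y\in\mathbb T^n$ with $|y_a-x_a|\lesssim1/N$ such that
$$
\log\mathbb Ee^{S(x)+Y}=\log\mathbb Ee^{S(y)}+\mathcal C(S(x),Y)+\tfrac12\mathcal C(Y,Y)+\tilde O(N^{-\kappa/2}). \tag{10}
$$

*Proof.* **Step 1: smoothing.** Let $\tilde g_s=P_\eta g_s$ and $\tilde Y=\sum_s\xi_s(\tilde g_s)$. We check that replacing $Y$ by $\tilde Y$ changes each term of (10) by $\tilde O(N^{-\kappa/2})$. Since $(1-e^{-u})^2\le u$,
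$$\|g_s-\tilde g_s\|_{\rm H}^2\le\eta\|g_s'\|_2^2\lesssim\eta/\lambda=N^{-\kappa}.$$
By (4), $\|\tilde g_s\|_{\rm H}\le\|g_s\|_{\rm H}\lesssim1$. Cauchy–Schwarz then handles $\mathcal C(Y,Y)$.

The $\sigma$-derivative of $\log\mathbb Ee^{S(x)+\tilde Y+\sigma(Y-\tilde Y)}$, for $\sigma\in[0,1]$, is the mean of $Y-\tilde Y$ under the tilt of a tame variable. So Lemma 3 handles the left side of (10). Finally, $|k\hat q(k)|\lesssim1$ and Cauchy–Schwarz give
$$\mathcal C(S(x),Y-\tilde Y)\lesssim\sum_{s,k}|\hat g_s(k)|\min(1,|k|\eta)\lesssim\sqrt\eta\,\sum_s\|g_s'\|_2\lesssim N^{-\kappa/2}.$$

**Step 2: moving the singularities.** For each time $s$, let $\psi_s$ be the sum of the functions that Proposition 5 associates with the terms of $\tilde Y$:
$$\hat\psi_s(k)=i\operatorname{sgn}(k)\sum_te^{-|k|(\eta+|t-s|)}\hat g_t(k).$$
Since $|k\hat\psi_s(k)|\lesssim e^{-|k|\eta}$, we have $\|\psi_s^{(p)}\|_\infty\lesssim\eta^{-p}$ for $p=0,1,2$. By Parseval's identity, for smooth $V$,
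$$\int\psi_sV'\,\frac{d\theta}{2\pi}=\mathcal C(\xi_s(V),\tilde Y). \tag{11}$$
For $\sigma\in[0,1]$, let $y_a(\sigma)$ solve
$$\dot y_a=\psi_{t_a}(y_a)/N,\qquad y_a(1)=x_a .$$
Then $|y_a(\sigma)-x_a|\lesssim1/N$.

Fix $\rho>0$. Let $X_\sigma=S_\rho(y(\sigma))+\sigma\tilde Y$, which is tame by (9), and let $Q$ be its tilt. Proposition 5 gives
$$
\begin{aligned}
\frac d{d\sigma}\log\mathbb Ee^{X_\sigma}
&=\mathbb E_Q\tilde Y-\sum_a\gamma_a\dot y_a\,\mathbb E_Q\sum_jq_\rho'(\theta_j(t_a)-y_a)\\
&=\frac1N\mathbb E_Q\sum_j\Big[\sum_a\gamma_a\varphi_a(\theta_j(t_a))+\sigma\sum_s(\psi_s\tilde g_s')(\theta_j(s))\Big]+\tilde O\Big(\frac1{N\eta}\Big),
\end{aligned}
\tag{12}
$$
where $\varphi_a=\big(\psi_{t_a}-\psi_{t_a}(y_a)\big)\,q_\rho'(\cdot-y_a)$.

The motion has cancelled the pole of $q'$. Indeed, by (8),
$$\varphi_a(y_a+\theta)=\frac{\psi_{t_a}(y_a+\theta)-\psi_{t_a}(y_a)}\theta\,\big(\chi(\theta/\lambda)-\chi(\theta/\rho)\big).$$
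The first factor is $\lesssim\eta^{-1}$, and its derivative is $\lesssim\eta^{-2}$. The second factor is bounded by $1$, is supported in $[-\lambda,\lambda]$, and has total variation $O(1)$. Hence $\|\varphi_a'\|_1\lesssim\lambda/\eta^2$, uniformly in $\rho$.

The kernel of $P_\eta$ has total variation $O(1/\eta)$, so $\|\tilde g_s''\|_1\lesssim1/\eta$. It follows that $\|(\psi_s\tilde g_s')'\|_1\lesssim1/\eta$.

By Lemma 3, we may replace each average $\frac1N\sum_j$ in (12) by the integral over $\mathbb T$, at a cost $\lesssim\lambda/(N\eta^2)=N^{-\kappa}$. Using $\int q_\rho'=0$ and (11), we obtain
$$\frac d{d\sigma}\log\mathbb Ee^{X_\sigma}=\mathcal C(S_\rho(y(\sigma)),\tilde Y)+\sigma\,\mathcal C(\tilde Y,\tilde Y)+\tilde O(N^{-\kappa}),$$
uniformly in $\rho$.

Integrate over $\sigma\in[0,1]$ and let $\rho\downarrow0$ at fixed $N$, using dominated convergence. The paths $y_a(\sigma)$ do not depend on $\rho$. It remains to note that
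$$\mathcal C\big(S(y(\sigma))-S(x),\tilde Y\big)\lesssim\frac1N\sum_{s,k}|k\hat q(k)|\,|k\hat g_s(k)|\,e^{-|k|\eta}\lesssim\frac1{N\eta}.$$
This proves (10) with $y=y(0)$. ∎

## 5. Decoupling

From now on the points $z_a=(t_a,x_a)$ are as in Theorem 1. Put $S^a=\gamma_a\xi_{t_a}(q(\cdot-x_a))$. By rotation invariance, $\mathbb Ee^{S^a}$ does not depend on $x_a$.

**Proposition 7.** If $|y_a-x_a|\le\lambda$ for all $a$, then
$$\log\mathbb Ee^{S(y)}=\sum_a\log\mathbb Ee^{S^a}+O(N^{-2\kappa}).$$

*Proof.* Order the points so that $t_1\le\dots\le t_n$. Put
$$w_a=e^{\gamma_aq(\cdot-y_a)}\in[0,1],\qquad v_a=\sqrt{1-w_a},$$
and regard these also as multiplication operators on $L^2(\mathbb T)$. The sets $\{t_a\}\times\operatorname{supp}v_a$ are at mutual distance at least $d_0/2$. The centering constants on the two sides of the claim agree, so it suffices to factorize
$$Z=\mathbb E\prod_a\prod_jw_a(\theta_j(t_a)).$$

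**Step 1: a determinant.** Let $\Pi$ be the projection onto the span of $e^{ik\theta}$, $0\le k<N$. Let $E$ be the Fourier multiplier
$$E_k=\frac1N\Big(k+\frac12\Big)\Big(k-N+\frac12\Big)=\frac1N\Big(k-\frac{N-1}2\Big)^2-\frac N4 .$$
It is negative exactly for $0\le k<N$.

Up to a constant, $\Delta=e^{i\frac{N-1}2\sum_j\theta_j}\Delta_0$ with $\Delta_0=\prod_{j<j'}\sin\frac{\theta_{j'}-\theta_j}2$. By (F1), $N\Delta_0\mathcal Lu=\nabla^2(\Delta_0u)-u\nabla^2\Delta_0$. Also $\Delta$ is an eigenfunction of $\sum_jE^{(j)}$ with eigenvalue $\operatorname{Tr}\Pi E$, where $E^{(j)}$ acts on $\theta_j$. Hence
$$\Delta\,\mathcal Lu=\Big(\operatorname{Tr}\Pi E-\sum_jE^{(j)}\Big)(\Delta u),\qquad
\Delta\,e^{\tau\mathcal L}u=e^{\tau\operatorname{Tr}\Pi E}(e^{-\tau E})^{\otimes N}(\Delta u).$$
Andréief's identity states that $\langle\Delta,M^{\otimes N}\Delta\rangle/N!=\det_\Pi(\Pi M\Pi)$ for bounded $M$, where $\det_\Pi$ is the determinant on the range of $\Pi$. With the Markov property, it gives
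$$Z=\det{}_\Pi\big(\Pi e^{-t_1E}\,w_1\,e^{-(t_2-t_1)E}\,w_2\cdots w_n\,e^{t_nE}\Pi\big).$$

On $L^2(\mathbb T)^n$, define a block matrix, a column and a row by
$$\mathsf T_{ab}=1_{a<b}\,v_ae^{-(t_b-t_a)E}v_b,\qquad \mathsf A_a=v_ae^{t_aE}\Pi,\qquad \mathsf B_b=\Pi e^{-t_bE}v_b .$$
If $t_a=t_b$, then $\mathsf T_{ab}=0$ because the supports are disjoint. So $\mathsf T$ is trace class and nilpotent, and $\det(1+\mathsf T)=1$. Expanding each $w_a=1-v_a^2$ and using $\det(1-MM')=\det(1-M'M)$, we get
$$Z=\det{}_\Pi\big(\Pi-\mathsf B(1-\mathsf T+\mathsf T^2-\cdots)\mathsf A\big)=\det\big(1-(1+\mathsf T)^{-1}\mathsf{AB}\big)=\det(1-K).$$
Here $K=\mathsf{AB}-\mathsf T$ has blocks
$$K_{ab}=v_a\,e^{-(t_b-t_a)E}(\Pi-1_{a<b})\,v_b .$$
The case $n=1$ reads $\mathbb E\prod_jw_a(\theta_j(t_a))=\det(1-K_{aa})$.

**Step 2: off-diagonal blocks.** Let $a\ne b$ and $\tau=|t_a-t_b|$. The kernel of $K_{ab}$ is
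$$\pm v_a(\theta)v_b(\theta')\sum_kc_ke^{ik(\theta-\theta')},$$
where $c_k$ is $e^{-\tau|E_k|}$ restricted either to $\{0,\dots,N-1\}$ or to its complement. When $\tau=0$ we may take the former, since $v_av_b=0$.

We have $|E_k|\ge\frac12\min(|k+\frac12|,|k-N+\frac12|)$, so $\sum_k|c_k|\le8/\tau$. Also $\sum_k|c_{k+1}-c_k|\le4$, so summation by parts bounds the series by $4/|e^{i\theta}-e^{i\theta'}|$. The kernel is therefore $O(1/d_0)$, and it is supported in a square of side $2\lambda$. Thus
$$\|K_{ab}\|_{\rm HS}\le C\lambda/d_0 .$$

**Step 3: diagonal blocks.** A unit vector $p$ in the range of $\Pi$ satisfies $|p|^2\le N$. So at least half the mass of $|p|^2\frac{d\theta}{2\pi}$ lies in $\{|\theta-y_a|\ge1/N\}$. On that set $w_a\ge(N\lambda)^{-\bar\gamma}$, by the definition of $q$. Hence
$$1-\|K_{aa}\|=1-\|\Pi v_a^2\Pi\|=\min_p\int w_a|p|^2\frac{d\theta}{2\pi}\ge\tfrac12(N\lambda)^{-\bar\gamma}.$$

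**Step 4: factorization.** Let $K^{\rm d}$ be the block-diagonal part of $K$, and put $J=(1-K^{\rm d})^{-1}(K-K^{\rm d})$. Then
$$Z=\det(1-J)\prod_a\det(1-K_{aa}).$$
The trace class operator $J$ has zero diagonal blocks, so $\operatorname{Tr}J=0$. By Steps 2 and 3 and the choice of $\kappa$,
$$\|J\|_{\rm HS}\le C(N\lambda)^{\bar\gamma}\lambda/d_0=O(N^{3\kappa(\bar\gamma+1)-\delta})=O(N^{-\kappa}).$$
Therefore $|\log\det(1-J)|\le\sum_{k\ge2}\|J\|_{\rm HS}^k=O(N^{-2\kappa})$. ∎

## 6. Proof of Theorem 1

Write $\gamma_ah(z_a)=S^a+Y^a$, where $Y^a=\gamma_a\xi_{t_a}(\ell^{\rm reg}(\cdot-x_a))$. Let $Y=F+\sum_aY^a$. Since $3\kappa<\delta$, both $Y$ and each $Y^a$ satisfy the hypotheses of Proposition 6. Propositions 6 and 7 give
$$\log\mathbb Ee^{F+\sum_a\gamma_ah(z_a)}=\sum_a\log\mathbb Ee^{S^a}+\sum_a\mathcal C(S^a,Y)+\tfrac12\mathcal C(Y,Y)+\tilde O(N^{-\kappa/2}).$$
Proposition 6 with a single singularity gives
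$$\log\mathbb Ee^{\gamma_ah(z_a)}=\log\mathbb Ee^{S^a}+\mathcal C(S^a,Y^a)+\tfrac12\mathcal C(Y^a,Y^a)+\tilde O(N^{-\kappa/2}).$$
Subtract these and use bilinearity:
$$
\begin{aligned}
\log\frac{\mathbb Ee^{F+\sum_a\gamma_ah(z_a)}}{\prod_a\mathbb Ee^{\gamma_ah(z_a)}}
={}&\tfrac12\mathcal C(F,F)+\sum_a\gamma_a\mathcal C(F,h(z_a))\\
&+\sum_{a<b}\big[\gamma_a\gamma_b\,\mathcal C(h(z_a),h(z_b))-\mathcal C(S^a,S^b)\big]+\tilde O(N^{-\kappa/2}).
\end{aligned}
$$
At time lag $\tau$, the form $\mathcal C$ has the convolution kernel
$$\sum_k|k|e^{-|k|\tau+ik\theta}=2\operatorname{Re}\frac{e^{-\tau+i\theta}}{(1-e^{-\tau+i\theta})^2}=O\Big(\frac1{\tau^2+\theta^2}\Big),\qquad|\theta|\le\pi .$$
For $a\ne b$, it follows that $|\mathcal C(S^a,S^b)|\le C\|q\|_1^2/d_0^2=O(N^{-2\kappa})$. Finally, (F3) evaluates each $\mathbb Ee^{\gamma_ah(z_a)}$. ∎

## 7. Proof of Theorem 2

We work on $D=[-T,T]\times\mathbb T$ and fix a real continuous function $\phi$ on $D$. In this section constants may depend on $T,\gamma,\phi$. For $\varepsilon\in[0,1]$, put
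$$h^\varepsilon(z)=\xi_t(P_\varepsilon\ell(\cdot-x)),\qquad W^\varepsilon(z)=e^{\gamma h^\varepsilon(z)}/\mathbb Ee^{\gamma h^\varepsilon(z)}.$$
By the usual criterion for random measures, it suffices to prove that $\int\phi W^0\,dz\to\int\phi\,dM_\gamma$ in law. With $d=d(z,z')$, we have
$$
\mathcal C(h^\varepsilon(z),h^{\varepsilon'}(z'))=-\tfrac12\log\big|1-e^{-\varepsilon-\varepsilon'-|t-t'|+i(x-x')}\big|=-\tfrac12\log(\varepsilon+\varepsilon'+d)+O(1). \tag{13}
$$

Since $\gamma^2<8$, we can choose $\beta>0$ and then $\delta\in(0,1)$ such that
$$p:=\gamma^2/4+\gamma\beta/2<2,\qquad\delta\gamma^2/2<(2-p)(1-\delta).$$
Let $d_N=N^{-1+\delta}$ and $k_N=\lfloor\log(1/d_N)\rfloor$. For $0\le k\le k_N$, let $H_k=h^{e^{-k}}$.

For $\varepsilon\ge d_N$, the function $P_\varepsilon\ell$ is an admissible test function in Theorem 1. Let $V$ be a linear combination of a bounded number of values of the $H_k$, with bounded coefficients. Theorem 1 gives
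$$
\begin{aligned}
\mathbb E[W^\varepsilon(z)e^V]&\sim e^{\gamma\mathcal C(V,h^\varepsilon(z))+\frac12\mathcal C(V,V)},\\
\mathbb E[W^\varepsilon(z)W^{\varepsilon'}(z')e^V]&\sim e^{\gamma^2\mathcal C(h^\varepsilon(z),h^{\varepsilon'}(z'))+\gamma\mathcal C(V,h^\varepsilon(z)+h^{\varepsilon'}(z'))+\frac12\mathcal C(V,V)}.
\end{aligned}
\tag{14}
$$
These hold uniformly in $z,z'$ and in $\varepsilon,\varepsilon'\in\{0\}\cup[d_N,1]$. The only restriction is that $d\ge d_N$ in the second line when $\varepsilon=\varepsilon'=0$.

**Step 1: fixed $\varepsilon>0$.** By Theorem 1, the finite-dimensional laws of $W^\varepsilon$ converge to those of the density in (2). By (14), $\mathbb E|W^\varepsilon(z)-W^\varepsilon(z')|^2$ converges uniformly to a continuous function that vanishes on the diagonal. Approximating by Riemann sums in $L^2$, we see that $\int\phi W^\varepsilon$ converges in law to its Gaussian counterpart. By (2), it remains to show that
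$$\lim_{\varepsilon\to0}\limsup_{N\to\infty}\mathbb E\Big|\int\phi\,(W^0-W^\varepsilon)\Big|=0. \tag{15}$$

**Step 2: truncation.** Put $B_k(z)=H_k(z)-(\gamma+\beta)k/2$. Fix $k_0$, and let $I(z)$ be the indicator that $B_k(z)\le0$ for all $k_0\le k\le k_N$. By (13) and (14), for every $\varepsilon\in\{0\}\cup[d_N,1]$,
$$\mathbb E[W^\varepsilon(z)1_{B_k(z)>0}]\le\mathbb E[W^\varepsilon(z)e^{\beta B_k(z)}]\le Ce^{-\beta^2k/4}. \tag{16}$$
So inserting $I$ into the integral in (15) costs at most $Ce^{-\beta^2k_0/4}$. Since $k_0$ is arbitrary, it suffices to prove that
$$\mathbb E\Big(\int\phi\,(W^0-W^\varepsilon)I\Big)^2=\iint\phi(z)\phi(z')\,\Psi(z,z')\,dz\,dz'$$
tends to zero in the same iterated limit, where
$$\Psi(z,z')=\mathbb E\big[(W^0-W^\varepsilon)(z)\,(W^0-W^\varepsilon)(z')\,I(z)I(z')\big].$$
In proving (15) we may assume $\phi\ge0$, so upper bounds on $\Psi$ suffice. Fix $r\le e^{-k_0}$, and take $d_N\le\varepsilon\le r$.

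**Step 3: pairs with $d\le r$.** Drop the two negative terms of $\Psi$. For $\epsilon\in\{0,\varepsilon\}$ with $\max(d,\epsilon)\ge d_N$, take $k=\lfloor-\log\max(d,\epsilon)\rfloor\in[k_0,k_N]$ and use $I(z)I(z')\le e^{-\gamma B_k(z)}$. All the covariances among $h^\epsilon(z)$, $h^\epsilon(z')$ and $H_k(z)$ that enter (14) equal $k/2+O(1)$. Hence
$$\mathbb E[W^\epsilon(z)W^\epsilon(z')I(z)I(z')]\le Ce^{k\left(\frac{\gamma^2}2-\gamma^2+\frac{\gamma^2}4+\frac{\gamma(\gamma+\beta)}2\right)}=Ce^{pk}\le Cd^{-p}.$$
These terms contribute at most $Cr^{2-p}$.

The remaining case is $\epsilon=0$ and $d<d_N$. Use Cauchy–Schwarz, and then Theorem 1 with one singularity of exponent $2\gamma$:
$$\mathbb E[W^0(z)W^0(z')I(z)I(z')]\le\sup_z\mathbb E\big[W^0(z)^2e^{-\gamma B_{k_N}(z)}\big]\le CN^{\delta\gamma^2/2}d_N^{-p}.$$
Such pairs have measure $O(d_N^2)$, so they contribute $o(1)$ by the choice of $\delta$.

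**Step 4: pairs with $d>r$.** Here (14) gives $|\Psi|\le C_r$. It also gives (16) with an extra factor $W^{\varepsilon'}(z')$ inside the expectations and with constant $C_r$. So for fixed $k_1>k_0$, dropping the constraints with $k>k_1$ from $I(z)I(z')$ changes $\Psi$ by at most $C_re^{-\beta^2k_1/4}$.

Fix $z,z'$. Consider the four measures $W^\epsilon(z)W^{\epsilon'}(z')\,\mathbb P$, with $\epsilon,\epsilon'\in\{0,\varepsilon\}$, and the vector $(H_k(z),H_k(z'))_{k_0\le k\le k_1}$. By (14), the masses of these measures converge as $N\to\infty$. After normalization, the Laplace transform of the vector converges to a Gaussian one, so its law converges too.

The four Gaussian limits have the same covariance, which does not depend on $\varepsilon$ and has positive diagonal entries. In particular, the boundary of the orthant defined by the constraints is a null set. By (13), as $\varepsilon\to0$ the four masses have a common limit, and so do the four mean vectors. The four terms of the truncated $\Psi$ therefore cancel in the iterated limit.

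Letting $k_1\to\infty$ gives $\lim_{\varepsilon\to0}\limsup_N|\Psi(z,z')|=0$. By the bound $|\Psi|\le C_r$ and Fatou's lemma, the pairs with $d>r$ contribute zero in the iterated limit. Letting $r\to0$ in Step 3 proves (15), and hence the theorem. ∎
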